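\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\vect}{\operatorname{span}}
\newcommand{\prep}[1]{{}^\circ #1}
\newcommand{\Banach}{\mathcal{X}}
\newcommand{\Op}{\mathcal{T}}

\begin{document}
\title[A short proof of the bipolar theorem for operators]{A short proof of the bipolar theorem for the duality operators/Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a set of operators between subspaces of $L_p$ spaces. De la Salle described the operators whose $X$-valued extension is a contraction whenever those of the elements of $B$ are. We give a short and self-contained proof of his theorem, based on the Arzel\`a--Ascoli theorem and on the separation of two convex sets in finite dimension.

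The conclusion is slightly stronger than the original one: the approximations that it involves can be replaced by multiplication by a scalar close to $1$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\K$ is $\R$ or $\mathbf{C}$, Banach spaces are separable and over $\K$, and $1\leq p<\infty$ is fixed.

Many properties studied in the local theory of Banach spaces, such as type, cotype or UMD, are expressed by an inequality between vector-valued $L_p$ norms. Such an inequality is described by a linear map $T$ from a subspace $\dom(T)$ of an $L_p$ space to another $L_p$ space. For a Banach space $X$, let $\|T_X\|\in[0,\infty]$ be the norm of $T\otimes\mathrm{id}_X$ on $\dom(T)\otimes X$, computed in the $X$-valued $L_p$ spaces. The inequality then reads $\|T_X\|\leq 1$. To ask which inequalities follow from a given list is to ask for a bipolar, in the following sense. Write $\Banach$ for the class of Banach spaces and $\Op$ for the class of linear maps as above.

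\begin{defn}
The \emph{polars} of $A\subset\Banach$ and of $B\subset\Op$ are
\begin{align*}
A^\circ&=\{T\in\Op \mid \|T_X\|\leq 1\text{ for all }X\in A\},\\
\prep{B}&=\{X\in\Banach \mid \|S_X\|\leq 1\text{ for all }S\in B\}.
\end{align*}
\end{defn}

Hernandez \cite{Her} proved that $\prep{(A^\circ)}$ consists of the spaces that are finitely representable in the finite $\ell_p$-direct sums of members of $A$. Pisier \cite[Problem 4.1]{Pis} asked for the bipolar of a class of operators, in the setting of operators defined on whole $L_p$ spaces. De la Salle \cite{dlS} introduced the above form of the duality and answered the question. His answer uses two kinds of operators that are contractive for every $X$. The first are those whose \emph{regular norm} $\|T\|_r=\sup_X\|T_X\|$ is at most $1$. The second are the following.

\begin{defn}[\cite{dlS}]
A linear map between subspaces of $L_p$ spaces is a \emph{spatial isometry} if it is a composition of maps of these two types.
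\begin{itemize}
\item A \emph{change of density} sends $f$, in a subspace of $L_p(\Omega,m)$, to $\rho f\in L_p(\Omega,|\rho|^{-p}m)$, where $\rho\colon\Omega\to\K\setminus\{0\}$ is measurable.
\item A map $J$ is \emph{equimeasurable outside of $0$} if, for all $l$ and all $f_1,\dots,f_l$ in its domain, the distributions of $(f_1,\dots,f_l)$ and of $(Jf_1,\dots,Jf_l)$ agree on $\K^l\setminus\{0\}$.
\end{itemize}
\end{defn}

The purpose of this note is to give a simple proof of the main theorem of \cite{dlS}. For $f\in L_p(\Omega)$, we write $f\otimes 1$ for the function $(\omega,s)\mapsto f(\omega)$ on $\Omega\times[0,1]$.

\begin{thm}[{\cite[Theorem 1.6]{dlS}}]\label{thm:main}
Let $B\subset\Op$, let $T\colon\dom(T)\subset L_p(\Omega_1,m_1)\to L_p(\Omega_2,m_2)$ be an operator, and let $f_1,f_2,\dots$ span a dense subspace of $\dom(T)$. The following are equivalent.
\begin{enumerate}[(a)]
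\item $T\in(\prep{B})^\circ$.
\item For every $n$ and every $\varepsilon>0$, one can find
\begin{itemize}
\item $S=S_0\oplus S_1\oplus\dots\oplus S_k$ with $\|S_0\|_r=1$ and $S_1,\dots,S_k\in B$,
\item spatial isometries
\begin{align*}
U\colon&\dom(U)\subset L_p(\Omega_1\times[0,1])\oplus_pL_p([0,1])\to\dom(S),\\
V\colon&S(\ran U)\to L_p(\Omega_2\times[0,1])\oplus_pL_p([0,1]),
\end{align*}
\item $g_i\in L_p(\Omega_1\times[0,1])$, $g_i'\in L_p(\Omega_2\times[0,1])$ and $h_i\in L_p([0,1])$,
\end{itemize}
such that, for $1\leq i\leq n$, we have $(g_i,h_i)\in\dom(U)$ and
\[ VSU(g_i,h_i)=(g_i',h_i),\quad \|f_i\otimes1-g_i\|_p\leq\varepsilon,\quad \|Tf_i\otimes1-g_i'\|_p\leq\varepsilon.\]
\end{enumerate}
\end{thm}

Here $T$ is understood to be continuous. This is tacit in \cite{dlS}, and it matters only for the easy implication (b)$\Rightarrow$(a); see Remark~\ref{rem:continuity}.

We derive Theorem~\ref{thm:main} from a single inequality. If $u=(u_1,\dots,u_n)$ is a tuple in an $L_p$ space and $x\in X^n$, let $u\cdot x=\sum_iu_ix_i$, an element of the $X$-valued $L_p$ space. Operators act on tuples coordinatewise.

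\begin{thm}\label{thm:inequality}
Let $B\subset\Op$ and $T\in(\prep{B})^\circ$. Let $f=(f_1,\dots,f_n)$ be a linearly independent tuple in $\dom(T)$, and let $0<\theta<1$. There are $k\geq0$, $S_1,\dots,S_k\in B$ and tuples $u^j\in\dom(S_j)^n$ such that, for \emph{every} Banach space $X$ and every $x\in X^n$,
\begin{equation}\label{eq:key}
\theta^p\|Tf\cdot x\|^p+\sum_{j=1}^k\|u^j\cdot x\|^p\leq\|f\cdot x\|^p+\sum_{j=1}^k\|S_ju^j\cdot x\|^p.
\end{equation}
\end{thm}

An inequality that holds in every Banach space says that some operator has regular norm at most $1$. The operator defined by \eqref{eq:key} is the $S_0$ of Theorem~\ref{thm:main}, and it gives (b) with
\begin{equation}\label{eq:exact}
g_i=f_i\otimes1\qquad\text{and}\qquad g_i'=\theta\,Tf_i\otimes1 .
\end{equation}
The description of the bipolar as a hull \cite[Corollary 1.7]{dlS} follows, in a slightly more precise form.

\begin{cor}\label{cor:hull}
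The bipolar $(\prep{B})^\circ$ is stable under the operations below, and all its elements are obtained from $B$ by performing each operation once, in the order listed.
\begin{enumerate}[(i)]
\item Adjoin the operators of regular norm at most $1$.
\item Take finite $\ell_p$-direct sums.
\item Compose on both sides with spatial isometries.
\item From an operator of the form $(f,g)\mapsto(Sf,g)$, pass to $S$, defined on the first projection of its domain.
\item Adjoin $T$ if, for all $f_1,\dots,f_n\in\dom(T)$ and $\varepsilon>0$, there are an operator $S$ already obtained, acting between subspaces of the same $L_p$ spaces, and $g_i\in\dom(S)$ with $\|f_i-g_i\|\leq\varepsilon$ and $\|Tf_i-Sg_i\|\leq\varepsilon$.
\end{enumerate}
\end{cor}

In \cite{dlS}, one more application of (iii) is needed at the end.

Let us compare our argument with that of \cite{dlS}, the only other one we know. Numbers and descriptions refer to the arXiv version of January 2021; we have not examined the proof as printed in the journal. There, Banach spaces are encoded by functions on a projective space, and operators by signed measures on it. The linear bipolar theorem places the measure attached to $T$ in a weak-$*$ closed convex hull. A separation argument in the bidual, together with the Krein--Smulian theorem, shows that this hull is a norm closure (Proposition 3.3). It then remains to convert equalities and total variation estimates between measures back into operators. This is done with Jordan decompositions, measurable sections and couplings (Lemmas 3.4, 4.3, 4.9, 4.10, 4.12, 4.16 and Remark 4.13).

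We need none of these steps. Instead of approximating the measure attached to $T$, we ask only for a one-sided inequality, tested only on $p$-th powers of seminorms. After normalization these form a compact convex set, so the problem is finite-dimensional. Nothing has to be converted afterwards, because the resulting inequality is itself the required regular operator.

Several ingredients are borrowed. The encoding of a tuple of vectors by the function $z\mapsto\|\sum z_ix_i\|^p$, and the compactness and convexity of the set of these functions, come from \cite[Section 4]{dlS}. The exchange of two summands in \eqref{eq:swap} is the device used in \cite[Example 3.6]{dlS} to treat a composition of two operators. The proof of (b)$\Rightarrow$(a) is the one in \cite{dlS}. Lemma~\ref{lem:fan} is a classical minimax statement \cite{Fan,FGH}, of a kind that is standard in proofs of domination and factorization theorems \cite{DJT}. Our contribution is Theorem~\ref{thm:inequality}, and the observation that it gives Theorem~\ref{thm:main} directly.

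\subsection*{Notation}
As in \cite{dlS}, measure spaces are standard, and in particular $\sigma$-finite. The interval $[0,1]$ carries the Lebesgue measure. We identify $L_p(\Omega)\oplus_pL_p(\Omega')$ with the $L_p$ space of the disjoint union. Direct sums of operators act coordinatewise, so that $\|(S\oplus S')_X\|=\max(\|S_X\|,\|S'_X\|)$. An empty direct sum is the zero space. We denote by $e_1,\dots,e_n$ the standard basis of $\K^n$, and put $|z|=\sum_i|z_i|$ for $z\in\K^n$.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains two standard lemmas, with proofs. The results above are proved in Section~\ref{sec:proof}. Section~\ref{sec:variants}, which is not used elsewhere, comments on the statements.

\section{Preliminaries}\label{sec:prelim}

\subsection{On linear inequalities on a compact convex set}

\begin{lem}\label{lem:fan}
Let $K$ be a nonempty compact convex subset of a real normed space. Let $a_0$ be a continuous linear form and $\mathcal A$ a set of continuous linear forms. Assume that, at each point of $K$, some element of $\{a_0\}\cup\mathcal A$ is strictly positive. Then there are $k\geq0$, $a_1,\dots,a_k\in\mathcal A$ and $t_1,\dots,t_k\geq0$ such that $a_0+\sum_{j=1}^kt_ja_j>0$ on $K$.
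\end{lem}
\begin{proof}
By compactness, there are $a_1,\dots,a_k\in\mathcal A$ such that the open sets $\{a_j>0\}$, $0\leq j\leq k$, cover $K$. The image $L$ of $K$ under $(a_0,\dots,a_k)$ is then a compact convex subset of $\R^{k+1}$ disjoint from $Q=(-\infty,0]^{k+1}$. Choose $t\in\R^{k+1}$ with
\[\sup_{y\in Q}\langle t,y\rangle<\min_{y\in L}\langle t,y\rangle.\]
The supremum is finite, so all $t_j$ are nonnegative and the supremum is $0$. Thus $\sum_{j=0}^kt_ja_j$ has a positive minimum on $K$. This remains true if $t_0$ is slightly increased, so we may assume $t_0>0$ and divide by $t_0$.
\end{proof}

\subsection{Reminders on spatial isometries}\label{subsec:spatial}
Suppose that two $n$-tuples $u,u'$ in $L_p$ spaces have the same distribution outside of $0$. The same then holds for $Mu$ and $Mu'$, for every linear map $M\colon\K^n\to\K^l$, because $0\notin E$ implies $0\notin M^{-1}(E)$. Hence $u_i\mapsto u_i'$ extends to a well-defined linear bijection between the spans, which is equimeasurable outside of $0$. In particular, including a finite-dimensional subspace in a larger space, permuting direct summands, and inserting or deleting a zero coordinate are spatial isometries.

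The inverse of a spatial isometry $J$, defined on its range, is a spatial isometry. Moreover
\begin{equation}\label{eq:invariance}
\|Ju\cdot x\|=\|u\cdot x\|\qquad(u\in\dom(J)^n,\ x\in X^n).
\end{equation}
Both facts are immediate for each of the two types in the definition.

The next lemma serves only to move the auxiliary functions to $[0,1]$, where Theorem~\ref{thm:main} requires them to be.

\begin{lem}\label{lem:interval}
For every $w\in L_p(\Omega,m)^n$ there is $h\in L_p([0,1])^n$ with the following property. For every measure space $(\Omega_0,m_0)$ and every $f\in L_p(\Omega_0,m_0)^n$, the assignment $(f_i,w_i)\mapsto(f_i\otimes1,h_i)$ extends to a spatial isometry between the spans.
\end{lem}
\begin{proof}
If $m=0$, take $h=0$. Otherwise choose a measurable $\rho>0$ such that $\rho^{-p}m$ is a probability measure. Every Borel probability measure on $\K^n$ is the distribution of a Borel map $[0,1]\to\K^n$ \cite[Lemma 3.22]{Kal}. So there is $h\in L_p([0,1])^n$ with the same distribution as $\rho w$ under $\rho^{-p}m$. The change of density equal to $1$ on $\Omega_0$ and to $\rho$ on $\Omega$ sends $(f_i,w_i)$ to $(f_i,\rho w_i)$. The tuples $(f,\rho w)$ and $(f\otimes1,h)$ have the same distribution.
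\end{proof}

\section{The set of $p$-th powers of seminorms on $\K^n$}\label{sec:proof}

Let $H_n$ be the real vector space of continuous functions $\varphi\colon\K^n\to\R$ such that $\varphi(\lambda z)=|\lambda|^p\varphi(z)$ for all $\lambda\in\K$, with the norm $\|\varphi\|=\sup_{|z|\leq1}|\varphi(z)|$. Put
\[K=\Big\{N^p\ \Big|\ N\text{ is a seminorm on }\K^n,\ \sum_iN(e_i)^p=1\Big\}\subset H_n.\]

The set $K$ is convex, because $(tN^p+(1-t)N'^p)^{1/p}$ is a seminorm by Minkowski's inequality. It is also compact. Indeed, the seminorms in its definition satisfy $N(0)=0$ and $|N(z)-N(z')|\leq|z-z'|$, and they form a closed set for uniform convergence on $\{|z|\leq1\}$. This set is compact by the Arzel\`a--Ascoli theorem, and $N\mapsto N^p$ is continuous on it.

A tuple $u\in L_p(\Omega,m)^n$ defines a linear form on $H_n$,
\[\mu_u(\varphi)=\int_\Omega\varphi(u(\omega))\,dm(\omega),\]
which is continuous since $|\mu_u(\varphi)|\leq\|\varphi\|\int|u|^pdm$. A tuple $x\in X^n$ with $\sum_i\|x_i\|^p=1$ defines an element $\varphi_x(z)=\|\sum_iz_ix_i\|^p$ of $K$, and
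\begin{equation}\label{eq:pairing}
\mu_u(\varphi_x)=\|u\cdot x\|^p .
\end{equation}
Conversely, every $N^p\in K$ equals $\varphi_x$ for a tuple $x$ that spans its Banach space: take $X=\K^n/\ker N$ with the norm induced by $N$, and let $x_i$ be the class of $e_i$.

\subsection{Proof of Theorem \ref{thm:inequality}}
We apply Lemma~\ref{lem:fan} to $K$, with
\[a_0=\mu_f-\theta^p\mu_{Tf},\qquad\mathcal A=\{\mu_{Su}-\mu_u\mid S\in B,\ u\in\dom(S)^n\}.\]
To check its hypothesis, take $\varphi_x\in K$, where $x_1,\dots,x_n$ span $X$, and suppose that no element of $\mathcal A$ is strictly positive at $\varphi_x$. By \eqref{eq:pairing}, this means that $\|Su\cdot x\|\leq\|u\cdot x\|$ for all $S\in B$ and $u\in\dom(S)^n$. Every element of $\dom(S)\otimes X$ is of the form $u\cdot x$, so $X\in\prep{B}$. Therefore $\|T_X\|\leq1$, and
\[a_0(\varphi_x)\geq(1-\theta^p)\|f\cdot x\|^p>0.\]
The last inequality holds because $x\neq0$ and the $f_i$ are linearly independent.

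The lemma provides $S_j\in B$, $u^j\in\dom(S_j)^n$ and $t_j\geq0$ such that
\[\mu_f-\theta^p\mu_{Tf}+\sum_{j=1}^kt_j(\mu_{S_ju^j}-\mu_{u^j})>0\quad\text{on }K.\]
Replacing $u^j$ by $t_j^{1/p}u^j$, we may assume that $t_j=1$. By \eqref{eq:pairing}, we obtain \eqref{eq:key} for every Banach space $X$ and every $x\in X^n$ with $\sum_i\|x_i\|^p=1$. The general case follows by homogeneity.\qed

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a)$\Rightarrow$(b). Fix $n$ and $\varepsilon$. Choose $0<\theta<1$ with $(1-\theta)\|Tf_i\|\leq\varepsilon$ for all $i\leq n$, and define $g_i,g_i'$ by \eqref{eq:exact}. The two estimates in (b) hold, and we have to produce $S,U,V$ and the $h_i$. The identity $VSU(g_i,h_i)=(g_i',h_i)$ is preserved by linear combinations, so it is enough to treat a basis of $\vect\{f_1,\dots,f_n\}$. If this span is zero, take $S=\mathrm{id}_{L_p([0,1])}$, $\dom(U)=\{0\}$ and $h_i=0$. We may thus assume that $f_1,\dots,f_n$ are linearly independent.

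Take $S_j$ and $u^j$ from Theorem~\ref{thm:inequality}, and put
\[u_i=(u_i^1,\dots,u_i^k),\qquad v_i=(S_1u_i^1,\dots,S_ku_i^k).\]
The vectors $(f_i,v_i)$ are linearly independent, so we can define a linear map $S_0$ on their span by
\[S_0(f_i,v_i)=(\theta Tf_i,u_i).\]
Inequality \eqref{eq:key} says precisely that $\|S_0\|_r\leq1$. The operator $S=S_0\oplus S_1\oplus\dots\oplus S_k$ satisfies
\begin{equation}\label{eq:swap}
S(f_i,v_i,u_i)=(\theta Tf_i,u_i,v_i).
\end{equation}
The last two components come out unchanged, up to their order.

Let $h$ be given by Lemma~\ref{lem:interval} for $w_i=(v_i,u_i)$. We use the property of $h$ twice, once with $f$ and once with $\theta Tf$, and in the second case we first exchange the last two summands. This gives spatial isometries, defined on the spans of the vectors on the left,
\[U\colon(f_i\otimes1,h_i)\mapsto(f_i,v_i,u_i),\qquad V\colon(\theta Tf_i,u_i,v_i)\mapsto(\theta Tf_i\otimes1,h_i).\]
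Then $\ran U\subset\dom(S)$, and \eqref{eq:swap} shows that $\dom(V)=S(\ran U)$ and $VSU(g_i,h_i)=(g_i',h_i)$. Finally, to have $\|S_0\|_r$ exactly equal to $1$, replace $S_0$ by $S_0\oplus\mathrm{id}_{L_p([0,1])}$, and let $U$ insert and $V$ delete a zero in the new coordinate.

(b)$\Rightarrow$(a). Let $X\in\prep{B}$, $x\in X^n$ and $f=(f_1,\dots,f_n)$. For the data given by (b), we have $\|S_X\|\leq1$. By \eqref{eq:invariance},
\[\|g'\cdot x\|^p+\|h\cdot x\|^p\leq\|g\cdot x\|^p+\|h\cdot x\|^p.\]
Hence $\|g'\cdot x\|\leq\|g\cdot x\|$, and so $\|Tf\cdot x\|\leq\|f\cdot x\|+2\varepsilon\sum_i\|x_i\|$. Letting $\varepsilon\to0$, we see that $T\otimes\mathrm{id}_X$ is a contraction on $\vect\{f_1,f_2,\dots\}\otimes X$. By density and the continuity of $T$, it is a contraction on $\dom(T)\otimes X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hull}]
Stability under (i) and (ii) is clear, and stability under (iii) is \eqref{eq:invariance}. Stability under (iv) and (v) follows from the cancellation and the passage to the limit used in (b)$\Rightarrow$(a).

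Conversely, let $T\in(\prep{B})^\circ$, let $f_1,\dots,f_n$ be a basis of a finite-dimensional subspace $E$ of $\dom(T)$, and let $0<\theta<1$. The operator $S$ in \eqref{eq:swap} is obtained from $B$ by (i) and (ii). Compose it with the inclusion of the span of the $(f_i,v_i,u_i)$ on one side, and with the exchange of the last two summands on the other. This is (iii), and it gives the operator $(f_i,w_i)\mapsto(\theta Tf_i,w_i)$. Now (iv) gives $\theta T|_E$. As $E$ and $\theta$ are arbitrary, (v) gives $T$.
\end{proof}

\section{Variants and remarks}\label{sec:variants}

As observed in \cite[Section 5]{dlS}, Theorem~\ref{thm:main} also covers Pisier's duality, since one may take for $T$ and the elements of $B$ operators defined on whole $L_p$ spaces. Other constants are handled by scaling: to characterize the bound $\|T_X\|\leq C$ on $\prep{B}$, apply the theorem to $T/C$.

\begin{ex}
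If $T=S_2\circ S_1$ with $S_1,S_2\in B$, then \eqref{eq:key} is an equality for $\theta=1$, $u^1=f$ and $u^2=S_1f$. This is the situation of \cite[Example 3.6]{dlS}.

In general one cannot take $\theta=1$. Let $p=2$, let $T=\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ act on $\ell_2^2$, and let $B=\{rT\mid0<r<1\}$, so that $T\in(\prep{B})^\circ$. Suppose that \eqref{eq:key} holds with $\theta=1$, $f=(e_1,e_2)$ and $S_j=r_jT$. For $X=\K$ it gives $\sum_j(1-r_j^2)\|u^j\cdot x\|^2\leq0$ for all $x$, so every $u^j$ is zero. Then \eqref{eq:key} says that $\|T\|_r\leq1$. But for $X=\ell_1^2$ and $x$ its standard basis, $\|Tf\cdot x\|^2=4$ and $\|f\cdot x\|^2=2$.
\end{ex}

\begin{rem}\label{rem:continuity}
The continuity of $T$ was used only in the last sentence of the proof of (b)$\Rightarrow$(a), and no continuity was required of the elements of $B$. Some such assumption is necessary, because (b) involves only the restriction of $T$ to the span of the $f_i$. A discontinuous linear map vanishing on this span satisfies (b) with $B=\emptyset$, but not (a). For an arbitrary linear map $T$, our proof shows that (a) holds if and only if the conclusion of (b) holds for every finite family $f_1,\dots,f_n$ in $\dom(T)$ and every $\varepsilon>0$.
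\end{rem}

\begin{thebibliography}{9}

\bibitem{DJT} J.~Diestel, H.~Jarchow and A.~Tonge, \emph{Absolutely summing operators}, Cambridge Studies in Advanced Mathematics 43, Cambridge University Press, 1995.

\bibitem{Fan} K.~Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. \textbf{39} (1953), 42--47.

\bibitem{FGH} K.~Fan, I.~Glicksberg and A.~J.~Hoffman, \emph{Systems of inequalities involving convex functions}, Proc. Amer. Math. Soc. \textbf{8} (1957), 617--622.

\bibitem{Her} R.~Hernandez, \emph{Espaces $L^p$, factorisation et produits tensoriels dans les espaces de Banach}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{296} (1983), 385--388.

\bibitem{Kal} O.~Kallenberg, \emph{Foundations of modern probability}, second edition, Springer, 2002.

\bibitem{Pis} G.~Pisier, \emph{Complex interpolation between Hilbert, Banach and operator spaces}, Mem. Amer. Math. Soc. \textbf{208} (2010), no.~978.

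\bibitem{dlS} M.~de la Salle, \emph{A duality operators/Banach spaces}, Ann. Inst. Fourier (Grenoble) \textbf{76} (2026), no.~3, 1119--1161; arXiv:2101.07666.

\end{thebibliography}
\end{document}
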